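\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,euscript}
\usepackage[a4paper,hmargin=29mm,vmargin=27mm]{geometry}
\usepackage{enumitem,tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\EuScript C}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\Qind}{\mathcal Q}
\newcommand{\DD}{\mathbb D}
\newcommand{\mm}{\mathfrak m}
\newcommand{\kk}{\underline{k}}
\newcommand{\op}{\mathrm{op}}
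\newcommand{\PL}{\mathrm{PL}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\DGCA}{\mathsf{DGCA}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\tr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\cdim}{cd}
\title[Minimal DG-models over small categories]{Minimal DG-models of diagrams of spaces\protect\\over arbitrary small categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct algebraically and geometrically minimal models, unique up to isomorphism, for every cohomologically connected diagram of augmented commutative DG-algebras indexed by any small category. We also construct relative models. This removes from a theorem of Golub all conditions on the indexing category, as well as simple connectivity and finite type. Examples show that the remaining hypotheses cannot be omitted. All the models have natural free generators exactly when tensor products of injective systems are injective. The two kinds of model always coincide exactly when, in addition, the global dimension is at most one.
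\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Let $A$ be a differential graded-commutative algebra (DGCA) over a field $k$ of characteristic zero, with $H^0(A)=k$. Sullivan's theorem provides a quasi-isomorphism
\[
 (\Sym V,d)\longrightarrow A,\qquad V=V^{\geq1},\qquad dV\subset\Sym^{\geq2}V,
\]
whose source is built by adjoining one generator at a time. A quasi-isomorphism between two such algebras is an isomorphism. No finiteness or simple connectivity is required, and there is a relative version for maps that are injective on $H^1$ \cite{Sullivan77,FHT01}. Applied to polynomial forms $\A_{\PL}(X)$, the theorem turns the rational classification of nilpotent spaces of finite type into an isomorphism problem \cite{BG76}.

A diagram of pointed spaces indexed by $\C^{\op}$ gives a diagram of augmented DGCAs indexed by $\C$. The minimal models of its values are related only by homotopy classes of maps, so a model of the whole diagram needs additional generators. Their purpose is to make each positive degree injective in the category $\Vect_k^{\C}$ of coefficient systems.

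For the orbit category of a finite group, this approach is due to Triantafillou \cite{Triantafillou82}, who defined minimality by a decomposability condition. Scull \cite{Scull02} showed that models built from elementary extensions need not satisfy that condition, and proved uniqueness for those models. Golasi\'nski \cite{Golasinski97} studied injective models of more general functors to complete algebras. A different theory, for local systems, is that of G\'omez-Tato, Halperin and Tanr\'e \cite{GHT00}.

The closest work to ours is that of Golub \cite{Golub26}. He constructs both a \emph{geometrically minimal} model, following the Postnikov tower, and an \emph{algebraically minimal} one, and proves that each is unique \cite[Theorems~4.2, 4.5, 5.3 and~5.4]{Golub26}. His category $\C$ has finitely many morphisms, its endomorphisms are invertible, and it satisfies the \emph{$\otimes$-condition}: injective systems are closed under objectwise tensor products. His diagrams are cohomologically simply connected and of finite type. The $\otimes$-condition already fails for a poset with five elements \cite[Example~2.9]{Golub26}. Other restrictions of the theory have been noted elsewhere. Moreno-Fern\'andez and Stonek \cite{MFS26} model rational $G$-spaces for all discrete groups, and point out that minimal models are available for finite $G$. Sati and Schreiber \cite[Remark~3.45]{SS20} record the expectation that equivariant minimal models exist in nilpotent and relative forms.

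Our main result is Sullivan's theorem for diagrams of any shape. \emph{Over every small category $\C$, every augmented DGCA diagram $A$ with $H^0(A)=\kk$ has an algebraically minimal model and a geometrically minimal model, each unique up to isomorphism. The same holds for every map to $A$ from a connected diagram that is injective on $H^1$} (Theorems~\ref{thm:alg-existence}, \ref{thm:alg-rigidity}, \ref{thm:geo-existence} and~\ref{thm:geo-rigidity}). As in \cite{Golub26}, quasi-isomorphisms are invertible in the algebraic case and homotopic to invertible maps in the geometric case. Under Golub's hypotheses our models are isomorphic to his (Remark~\ref{rem:recover}). Either class classifies pointed diagrams of nilpotent rational spaces of finite type (Corollary~\ref{cor:classification}), including fixed-point diagrams for arbitrary discrete groups.

The point of departure is to ask for free generators only objectwise, and to take injective envelopes of entire homogeneous components. We call a diagram $\M$ of Sullivan algebras algebraically minimal if
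\begin{equation}\label{eq:intro}
 \M^n=\Inj\{x\in\M^n\mid dx\text{ is decomposable}\}\qquad(n\geq1),
\end{equation}
where $\Inj$ is the injective envelope. Over the trivial category this is Sullivan's condition. Over a finite orbit category it amounts to injectivity together with Triantafillou's condition. The system in braces is controlled by the lower degrees and by the $n$th dual homotopy system, which gives rigidity. For existence we alternately divide out and adjoin contractible algebras. The geometric model is a tower of relative algebraic models, so we treat the algebraic notion first.

\emph{The $\otimes$-condition is exactly what is needed for the generators to be natural.} If it fails, some diagram has no degreewise injective Sullivan model of the form $\Sym V$ with $V$ a graded system (Theorem~\ref{thm:generators}). Thus the definitions in \cite{Golub26} have to be widened. We also prove that the two minimal models agree for all diagrams if and only if $\C$ satisfies the $\otimes$-condition and $\Vect_k^{\C}$ has global dimension at most one (Theorem~\ref{thm:comparison}). Golub obtained the dimension bound for finite EI-categories, assuming the $\otimes$-condition. A category with four morphisms shows that the bound alone is insufficient (Section~\ref{ex:reflection}).

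Finally, the remaining hypotheses are needed. Without the augmentation, the condition on $H^0$, or the condition on $H^1$, there is a diagram on two parallel arrows all of whose cofibrant and fibrant models have a noninvertible self-quasi-isomorphism (Proposition~\ref{prop:sharp}).

\section{Coefficient systems and Sullivan algebras}\label{sec:linear}
Throughout, $k$ is a field of characteristic zero and $\C$ is any small category.

\subsection{Conventions and essential subsystems}
A \emph{system} is a functor $\C\to\Vect_k$, and $\kk$ is the constant system. Systems form a Grothendieck abelian category. A subsystem $E\subset F$ is \emph{essential} if it meets every nonzero subsystem of $F$ nontrivially. Every system $E$ has an \emph{injective envelope}, that is, an essential embedding in an injective system $\Inj(E)$. We write $\cdim_k(\C)$ for the supremum of the injective dimensions of systems. We shall use the following elementary facts.
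\begin{enumerate}[label=\textup{(E\arabic*)}]
\item Essential inclusions are closed under composition, finite direct sums and inverse images. In particular, for a split surjection $F\to F'$, a subsystem of $F'$ is essential exactly when its inverse image is.
\item An injective system has no proper essential extension. Hence a map $\Inj(E)\to\Inj(E')$ that restricts to an isomorphism $E\to E'$ is an isomorphism: its kernel misses $E$, and its image is then injective and essential.
\item If $\C$ has finitely many morphisms, systems are modules over a finite-dimensional algebra. A subsystem of $F$ is then essential exactly when it contains $\Soc F$, the sum of the simple subsystems.
\item If each object of $\C$ is the source of only finitely many morphisms, injective envelopes preserve objectwise finite-dimensionality. Indeed, $F$ embeds in the injective system $a\mapsto\prod_{a\to c}F(c)$, of which $\Inj(F)$ is a summand.
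\end{enumerate}

DGCAs are nonnegatively graded and augmented, with augmentation ideal $A_+$, unless we say otherwise. A \emph{diagram} is a functor $\C\to\DGCA_k$. An algebra or diagram is \emph{connected} if $A_+^0=0$. A diagram is \emph{degreewise injective} if every system $A_+^n$ is injective. We write $\Sym$ for the free graded-commutative algebra and $Z^n$ for cocycles. For a graded vector space or graded system $U$, put
\[
 \DD(U)=\Sym(U\oplus dU).
\]
Its augmentation ideal is acyclic, and maps $\DD(U)\to A$ correspond to graded linear maps $U\to A_+$.

For a map $B\to N$ of connected algebras or diagrams, define
\[
 D_BN=B_+\cdot N+N_+^2,\qquad \Qind_BN=N_+/D_BN,
\]
\[
 K_BN=\{x\in N_+\mid dx\in D_BN\}.
\]
Thus $K_BN$ is the inverse image of the cocycles of the complex of relative indecomposables $\Qind_BN$. We omit the subscript when $B$ is $k$ or $\kk$. For $n\geq1$ there are natural exact sequences
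\begin{equation}\label{eq:two-sequences}
\begin{gathered}
 0\longrightarrow D_B^nN\longrightarrow K_B^nN\longrightarrow Z^n\Qind_BN\longrightarrow0,\\
 0\longrightarrow\Qind_B^{n-1}N/Z^{n-1}\Qind_BN\xrightarrow{\ d\ }Z^n\Qind_BN
 \longrightarrow H^n\Qind_BN\longrightarrow0.
\end{gathered}
\end{equation}

\subsection{A normal form at one object}
In this subsection $B$ is an ordinary connected DGCA. A \emph{Sullivan $B$-algebra} is an extension $(B\otimes\Sym V,d)$ of $B$ in which $V=V^{\geq1}$ has a well-ordered homogeneous basis, and the differential of each basis element involves only $B$ and earlier basis elements. It is \emph{minimal} if its relative indecomposables have zero differential. Sullivan extensions are closed under base change, composition and sequential unions. We use three classical results from \cite[Section~14]{FHT01}; the first two are Theorems~14.12 and~14.11 there.
\begin{enumerate}[label=\textup{(S\arabic*)}]
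\item If $H^0(A)=k$ and $B\to A$ is injective on $H^1$, there are a minimal Sullivan $B$-algebra $\mm$ and a quasi-isomorphism $\mm\to A$ under $B$.
\item A quasi-isomorphism of minimal Sullivan $B$-algebras is an isomorphism.
\item A Sullivan extension $B\to N$ has the left lifting property against surjective quasi-isomorphisms. If $B\to B'$ is a quasi-isomorphism, so is $N\to B'\otimes_BN$.
\end{enumerate}

\begin{lemma}\label{lem:graded}
Let $f:N\to N'$ be a map of connected graded-commutative $B$-algebras. If $\Qind_Bf$ is surjective, so is $f$. If both algebras are free over $B$ and $\Qind_Bf$ is injective, so is $f$.
\end{lemma}
\begin{proof}
The first assertion follows by induction on degree. For the second, adjoin free generators to $N$ to make $\Qind_Bf$ bijective. Then $f$ is surjective, so it has a section. The section is surjective by the first assertion, and $f$ is therefore bijective.
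\end{proof}

The next lemma is a form of \cite[Theorem~14.9]{FHT01}. We prove it because we need to allow retracts and to choose the contractible generators freely.

\begin{lemma}[Normal form]\label{lem:normal}
Let $N$ be a retract, under $B$, of a Sullivan $B$-algebra.
\begin{enumerate}
\item There is a quasi-isomorphism $\psi:\mm=(B\otimes\Sym W,d)\to N$ under $B$ with $\mm$ minimal. For every such $\psi$ and every graded complement $U$ of $K_BN$ in $N_+$, the induced map
\[
 \phi:\mm\otimes\DD(U)\longrightarrow N
\]
is an isomorphism. In particular, $N$ is a Sullivan $B$-algebra and $W\cong H^*\Qind_BN$.
\item A map $f$ of Sullivan $B$-algebras is a quasi-isomorphism if and only if $\Qind_Bf$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
The algebra $N$ is connected and $B\to N$ is injective. Since $H^1=Z^1$ for connected algebras, (S1) gives $\psi$. Any such $\psi$ extends to a surjective quasi-isomorphism $\pi:T=\mm\otimes\DD(N_+)\to N$. The lifting property in (S3) passes to retracts, so $\pi$ has a section $s$ under $B$.

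Let $p:T\to\mm$ be the projection. By (S2), $ps\psi$ is an isomorphism, so $\Qind_B\psi$ is injective on cohomology. It is also surjective on cohomology, because $\Qind_B\pi$ has a section and $\Qind_BT$ is the sum of $W$ and an acyclic complex. The space $U$ maps isomorphically onto a complement of the cocycles of $\Qind_BN$. Hence $\Qind_BN\cong W\oplus U\oplus dU$, which says that $\Qind_B\phi$ is bijective. By Lemma~\ref{lem:graded}, $\phi$ is surjective and $s\phi$ is injective. This proves (i).

For $f:N\to N'$, choose normal forms, with inclusion $\psi:\mm\to N$ and projection $p':N'\to\mm'$. Both maps are quasi-isomorphisms and remain so after applying $\Qind_B$. By (S2) and Lemma~\ref{lem:graded}, each condition in (ii) is equivalent to the invertibility of $p'f\psi$.
\end{proof}

\section{Homotopy theory of connected diagrams}\label{sec:homotopy}
\subsection{Sullivan diagrams}
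Give $\DGCA_k$ the model structure of \cite{BG76}, whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections. Give $\Fun(\C,\DGCA_k)$ the injective model structure, whose weak equivalences and cofibrations are objectwise \cite[Proposition~A.2.8.2]{Lurie09}.

From now on $B$ is a connected diagram. A \emph{Sullivan $B$-diagram} is a map $B\to N$ making each $N(c)$ a Sullivan $B(c)$-algebra. It is a cofibration. The structure maps of $N$ are not required to preserve any choice of generators. When $B=\kk$ we speak simply of a \emph{Sullivan diagram}.

For $n\geq0$, let $N\tr n\subset N$ be the subdiagram of algebras generated by $B$, $N^{\leq n}$ and $dN^{\leq n}$. In any normal form of $N(c)$,
\begin{equation}\label{eq:truncation}
 N\tr n(c)=B(c)\otimes\Sym W^{\leq n}\otimes\DD(U^{\leq n}).
\end{equation}
Indeed, the right side contains $N^{\leq n}(c)$. It is closed under $d$, because a decomposable element of degree at most $n+1$ involves no generator of degree greater than $n$. In particular $N\tr0=B$.

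Call a map of diagrams $B\to A$ \emph{admissible} if $H^0(A)=\kk$ and $H^1(B)\to H^1(A)$ is a monomorphism. For $B=\kk$ the second condition is vacuous. A \emph{model of $A$ over $B$} is a diagram under $B$ together with an isomorphism to $A$ in the homotopy category of diagrams under $B$.

The inclusion of connected DGCAs into $\DGCA_k$ has the left adjoint
\[
 rA=A/(A_+^0,dA_+^0).
\]
It preserves tensor products, and $r\DD(U)=\DD(U^{\geq1})$. We apply it objectwise to diagrams.

\begin{lemma}\label{lem:replacement}
If $B\to A$ is admissible, then $A$ has a model that is a Sullivan $B$-diagram.
\end{lemma}
\begin{proof}
Factor the map as a cofibration $B\to N$ followed by a quasi-isomorphism $N\to A$. At an object $c$, choose $\mm\to N(c)$ by (S1). The trivial fibration $\mm\otimes\DD(N(c)_+)\to N(c)$ has a section under $B(c)$. Therefore $N(c)\to rN(c)$ is a retract, under $B(c)$, of the quasi-isomorphism
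\[
 \mm\otimes\DD(N(c)_+)\longrightarrow\mm\otimes\DD(N(c)^{\geq1}).
\]
So $N\to rN$ is a quasi-isomorphism, and $rN$ is a Sullivan $B$-diagram by Lemma~\ref{lem:normal}.
\end{proof}

\subsection{Fibrations and polynomial paths}
\begin{proposition}\label{prop:fibration}
A surjection $X\to Y$ of connected diagrams whose kernel is injective in every degree is a fibration. In particular, connected degreewise injective diagrams are fibrant.
\end{proposition}
\begin{proof}
Consider a lifting problem for an objectwise trivial cofibration $E\to N$. At each object, $N(c)$ is a retract under $E(c)$ of $E(c)\otimes\DD(N(c)_+)$, since the latter surjects onto $N(c)$. As $X$ and $Y$ are connected, applying $r$ gives an equivalent lifting problem. By Lemma~\ref{lem:normal}, with $W=0$, we may thus assume that $E$ and $N$ are connected and that $N(c)=E(c)\otimes\DD(U_c)$ with $U_c$ positively graded.

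Filter $N$ by the subdiagrams $N\tr n$ formed over $E$. By \eqref{eq:truncation}, $U_c^n$ is a complement of $N\tr{n-1}^n(c)$ in $N^n(c)$. Consequently the natural square
\[
\begin{tikzcd}
 \DD(N\tr{n-1}^n)\arrow[r]\arrow[d]&N\tr{n-1}\arrow[d]\\
 \DD(N^n)\arrow[r]&N\tr n
\end{tikzcd}
\]
is a pushout for $n\geq1$. Extending a lift from $N\tr{n-1}$ to $N\tr n$ therefore amounts to extending a map of systems $N\tr{n-1}^n\to X^n$ to $N^n$, over the given map to $Y^n$. This is possible because $X^n$ is the direct sum of $Y^n$ and the injective kernel.
\end{proof}

An infinite direct sum of injective systems need not be injective, so we bound the degrees of polynomial paths. Let $\Omega_j\subset k[t,dt]$ be the span of $1$ and of $t^i$, $t^{i-1}dt$ for $1\leq i\leq j$. For a connected diagram $N$, put
\[
 PN=\bigoplus_{j\geq0}N^j\otimes\Omega_j\subset N\otimes k[t,dt].
\]
This is a connected diagram of DGCAs, because the $\Omega_j$ are increasing subcomplexes with $\Omega_i\Omega_j\subset\Omega_{i+j}$.

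\begin{lemma}\label{lem:path}
If $N$ is connected and degreewise injective, the inclusion $N\to PN$ of constant paths is a quasi-isomorphism, $(\ev_0,\ev_1):PN\to N\times_{\kk}N$ is a fibration, and $\ev_0$ is a trivial fibration.
\end{lemma}
\begin{proof}
Integration from $0$ to $t$ preserves each $\Omega_j$, so it contracts $PN$ onto $N$. Both $(\ev_0,\ev_1)$ and $\ev_0$ are surjective. In each degree their kernels are finite sums of systems $N^j$ with $j\geq1$. Apply Proposition~\ref{prop:fibration}.
\end{proof}

Thus degreewise injective Sullivan $B$-diagrams are cofibrant and fibrant under $B$. Morphisms between them in the homotopy category are maps under $B$, modulo homotopies that take values in $PN$ and are constant on $B$.

\section{Algebraically minimal models}\label{sec:algebraic}
\subsection{The envelope condition}
\begin{definition}\label{def:algebraic}
A Sullivan $B$-diagram $\M$ is \emph{algebraically minimal over $B$} if, for every $n\geq1$,
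\begin{equation}\label{eq:envelope}
 K_B^n\M\subset\M^n\quad\text{is an injective envelope.}
\end{equation}
\end{definition}
For $B=\kk$ this is \eqref{eq:intro}. By (E1), a degreewise injective Sullivan $B$-diagram is algebraically minimal whenever the cocycles of $\Qind_B\M$ are essential in every degree. If $\C$ has finitely many morphisms, (E3) shows that a degreewise injective Sullivan $B$-diagram is algebraically minimal exactly when
\begin{equation}\label{eq:socle}
 d(\Soc\M^n)\subset D_B\M\qquad(n\geq1).
\end{equation}
For a finite orbit category and $B=\kk$, this is the decomposability condition of \cite[Definition~5.1]{Triantafillou82}.

\subsection{Existence and rigidity}
The construction below alternates two operations. The first adapts the usual removal of disks from a complex of injectives; compare \cite[Lemma~2.14]{Golub26}. The second adjoins a contractible algebra to gain injectivity, an idea found in \cite{FT93,Golasinski97} and \cite[Lemma~3.2]{Golub26}. We perform them one degree at a time, so that the unwanted generators created at one step are removed at the next.

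\begin{lemma}[Reduction]\label{lem:reduction}
For every Sullivan $B$-diagram $N$ there is a quasi-isomorphism $N\to\M$ under $B$ with $\M$ algebraically minimal over $B$.
\end{lemma}
\begin{proof}
We construct quasi-isomorphisms of Sullivan $B$-diagrams
\[
 N=N_0\longrightarrow N_1\longrightarrow N_2\longrightarrow\cdots
\]
such that $N_{n-1}\to N_n$ is bijective below degree $n$ and $N_n$ satisfies \eqref{eq:envelope} in degree $n$.

Put $L=N_{n-1}$. By Zorn's lemma, choose a subsystem $U\subset L^n$ maximal subject to $U\cap K_B^nL=0$. Let $L'$ be the quotient of $L$ by the ideal generated by $U$ and $dU$. At an object $c$, extend $U(c)$ to a graded complement $U(c)\oplus U'_c$ of $(K_BL)(c)$. Lemma~\ref{lem:normal} gives
\[
 L(c)\cong\mm\otimes\DD(U(c))\otimes\DD(U'_c),\qquad
 L'(c)\cong\mm\otimes\DD(U'_c).
\]
Hence $L\to L'$ is a quasi-isomorphism of Sullivan $B$-diagrams. It is bijective below degree $n$, and $(L')^n=L^n/U$. A nonzero subsystem of $L^n/U$ has the form $U_1/U$ with $U_1\supsetneq U$. By maximality $U_1\cap K_B^nL$ is nonzero, and it embeds in $(U_1/U)\cap K_B^nL'$. Thus $K_B^nL'$ is essential in $(L')^n$.

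Next place $I=\Inj((L')^n)$ in degree $n$ and form the pushout
\[
 N_n=L'\otimes_{\DD((L')^n)}\DD(I).
\]
Its value at $c$ is $L'(c)\otimes\DD(T_c)$, where $T_c$ is a complement of $(L')^n(c)$ in $I(c)$. So $L'\to N_n$ is a quasi-isomorphism of Sullivan $B$-diagrams, it is bijective below degree $n$, and $N_n^n=I$. The system $K_B^nN_n$ contains $K_B^nL'$, which is essential in $I$ by (E1). This completes the inductive step.

Let $\M$ be the colimit. Then $N\to\M$ is a quasi-isomorphism, and $N_n\to\M$ is bijective in degrees at most $n$. The latter map carries $K_B^nN_n$ into $K_B^n\M$, so $\M$ satisfies \eqref{eq:envelope} for every $n$.

It remains to see that $\M(c)$ is a Sullivan $B(c)$-algebra. Choose a minimal model $\mm\to N(c)$ and a graded complement $S$ of $(K_B\M)(c)$ in $\M(c)_+$. The map $N_n\to\M$ identifies the systems $D_B$ in degrees at most $n$, and hence the systems $K_B$ in degrees below $n$. Therefore $S^{<n}$ is the part below degree $n$ of a complement of $(K_BN_n)(c)$. Lemma~\ref{lem:normal}, applied to $\mm\to N_n(c)$, shows that $\mm\otimes\DD(S)\to\M(c)$ is bijective below degree $n$. Since $n$ is arbitrary, it is an isomorphism.
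\end{proof}

\begin{theorem}[Algebraic existence]\label{thm:alg-existence}
Let $\C$ be a small category, $B$ a connected diagram, and $B\to A$ an admissible map. Then $A$ has an algebraically minimal model $\M$ over $B$. The model is given by a direct quasi-isomorphism $\M\to A$ under $B$ if $A$ is fibrant, and also if $B=\kk$ and $A$ is degreewise injective.
\end{theorem}
\begin{proof}
Combine Lemmas~\ref{lem:replacement} and~\ref{lem:reduction}. Since $\M$ is cofibrant under $B$, a direct map exists when $A$ is fibrant. In the last case, $d:A_+^0\to A^1$ is a monomorphism with injective source, so $A^1=dA_+^0\oplus L$ for some system $L$. The subdiagram $\kk\oplus L\oplus A^{\geq2}$ is quasi-isomorphic to $A$, and it is fibrant by Proposition~\ref{prop:fibration}.
\end{proof}

\begin{theorem}[Algebraic rigidity]\label{thm:alg-rigidity}
A quasi-isomorphism $f:\M\to\M'$ under $B$ between algebraically minimal diagrams over $B$ is an isomorphism. Any two algebraically minimal models of $A$ over $B$ are isomorphic, compatibly with their identifications with $A$ in the homotopy category.
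\end{theorem}
\begin{proof}
We show by induction on $n$ that $f$ is bijective on $\M^n$ and on $Z^n\Qind_B\M$. This is clear for $n=0$. Assume it below degree $n$.

At an object $c$, write $\M(c)=B(c)\otimes\Sym V$. The graded subalgebra generated by $B(c)$ and $\M^{<n}(c)$ is $B(c)\otimes\Sym V^{<n}$, and its component of degree $n$ is $(D_B^n\M)(c)$. By the inductive hypothesis, $\Qind_Bf$ is bijective below degree $n$. Lemma~\ref{lem:graded} then shows that $f$ maps this subalgebra isomorphically onto its counterpart in $\M'(c)$. Thus $f$ is bijective on $D_B^n$.

By Lemma~\ref{lem:normal}(ii), $f$ is bijective on $H^n\Qind_B$. The second sequence in \eqref{eq:two-sequences} shows that it is bijective on $Z^n\Qind_B$, and the first then shows that it is bijective on $K_B^n$. By \eqref{eq:envelope} and (E2), it is bijective in degree $n$.

Two minimal models are cofibrant and fibrant under $B$. The isomorphism between them in the homotopy category is therefore represented by a quasi-isomorphism, to which the first assertion applies.
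\end{proof}

The algebraically minimal model is the smallest one, in the following sense.

\begin{corollary}\label{cor:smallest}
Let $\M$ be algebraically minimal over $B$.
\begin{enumerate}
\item If $N$ is a degreewise injective Sullivan $B$-diagram weakly equivalent to $\M$ under $B$, there are maps $i:\M\to N$ and $p:N\to\M$ under $B$ with $pi=\id$ and $ip\simeq\id$.
\item Suppose that each object of $\C$ is the source of only finitely many morphisms. If $B$ and $H^*\Qind_B\M$ are finite-dimensional in each degree at each object, so is $\M$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), choose homotopy equivalences $i$ and $p$. Theorem~\ref{thm:alg-rigidity} makes $pi$ invertible, and we replace $p$ by $(pi)^{-1}p$. A left inverse of a homotopy equivalence is a homotopy inverse. Part (ii) follows by induction on degree from \eqref{eq:two-sequences} and (E4).
\end{proof}

\section{Geometrically minimal models}\label{sec:geometric}
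In \cite{Scull02,Golub26}, a Postnikov stage is obtained by freely adjoining a minimal injective resolution. Without the $\otimes$-condition the result need not be degreewise injective. We use a relative algebraically minimal diagram in its place.

\begin{definition}\label{def:geometric}
A \emph{geometrically minimal diagram over $B$} is a diagram $\M$ with an exhaustive filtration
\[
 B=\M(-1)\subset\M(0)\subset\M(1)\subset\cdots
\]
such that, for each $n\geq0$, the diagram $\M(n)$ is algebraically minimal over $\M(n-1)$ and the cohomology of $\Qind_{\M(n-1)}\M(n)$ is concentrated in degree $n$. We denote this cohomology system by $V_n$.
\end{definition}
Necessarily $V_0=0$. The stage $\M(0)$ serves only to make the base degreewise injective.

\begin{lemma}\label{lem:stages}
Let $\M$ be geometrically minimal over $B$.
\begin{enumerate}
\item For $n\geq0$, the inclusion $\M(n)\subset\M$ is bijective in degrees at most $n$. In particular, $\M$ is a degreewise injective Sullivan $B$-diagram.
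\item If $V_n=0$ and $\M(n-1)$ is degreewise injective, then $\M(n)=\M(n-1)$.
\item We have $H^j\Qind_B\M(n)=0$ for $j>n$, and the inclusion induces isomorphisms $H^j\Qind_B\M(n)\cong H^j\Qind_B\M\cong V_j$ for $j\leq n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $E=\M(n-1)$ and assume that it is degreewise injective, as it always is for $n\geq1$. Suppose that $\M(n)$ agrees with $E$ below degree $j\geq1$ and that $H^j\Qind_E\M(n)=0$. Then \eqref{eq:two-sequences} gives $K_E^j\M(n)=D_E^j\M(n)=E^j$. This system is injective, so it equals its envelope $\M(n)^j$. By induction, $\M(n)$ agrees with $E$ below degree $n$, and in all degrees if $V_n=0$. This proves (i) and (ii).

Part (iii) follows by induction on $n$ from the cohomology sequences of
\[
 0\longrightarrow\Qind_B\M(n-1)\longrightarrow\Qind_B\M(n)
 \longrightarrow\Qind_{\M(n-1)}\M(n)\longrightarrow0,
\]
and passage to the union.
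\end{proof}

\begin{theorem}[Geometric existence]\label{thm:geo-existence}
Let $\C$ be a small category and $B$ a connected diagram. For every Sullivan $B$-diagram $N$ there are a geometrically minimal diagram $\M$ over $B$ and a quasi-isomorphism $g:N\to\M$ under $B$ that restricts to quasi-isomorphisms $N\tr n\to\M(n)$. Consequently, for every admissible map $B\to A$, the diagram $A$ has a geometrically minimal model over $B$.
\end{theorem}
\begin{proof}
Put $N\tr{-1}=B$ and $g_{-1}=\id_B$. Suppose that a quasi-isomorphism $g_{n-1}:N\tr{n-1}\to\M(n-1)$ has been constructed. By \eqref{eq:truncation}, $N\tr n$ is a Sullivan $N\tr{n-1}$-diagram. Its relative indecomposables are objectwise $W^n\oplus U^n\oplus dU^n$, with cohomology in degree $n$ only. The base change
\[
 L=\M(n-1)\otimes_{N\tr{n-1}}N\tr n
\]
is a Sullivan $\M(n-1)$-diagram with the same relative indecomposables, and $N\tr n\to L$ is a quasi-isomorphism by (S3). Lemma~\ref{lem:reduction} gives a quasi-isomorphism $L\to\M(n)$ under $\M(n-1)$ with algebraically minimal target. By Lemma~\ref{lem:normal}(ii), $\M(n)$ satisfies the cohomological condition of Definition~\ref{def:geometric}. Let $g_n:N\tr n\to\M(n)$ be the composite, and pass to the union. The last assertion follows from Lemma~\ref{lem:replacement}.
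\end{proof}

A geometric model is cofibrant under $B$, so it maps directly to $A$ in the two cases listed in Theorem~\ref{thm:alg-existence}. Corollary~\ref{cor:smallest}(ii) also holds for geometric models: apply it to each stage and use Lemma~\ref{lem:stages}.

The next lemma extends \cite[Lemma~13.57]{Scull02} and \cite[Lemma~4.4]{Golub26}. We follow the latter in building compatible homotopies on the stages. Lifting properties replace the formulas on natural generators used there.

\begin{lemma}[Straightening]\label{lem:straighten}
Any map $f:\M\to\M'$ under $B$ between geometrically minimal diagrams over $B$ is homotopic under $B$ to a map $g$ with $g(\M(n))\subset\M'(n)$ for all $n$.
\end{lemma}
\begin{proof}
We construct compatible maps $H_n:\M(n)\to P\M'$ such that $\ev_0H_n=f|_{\M(n)}$ and $\ev_1H_n$ lands in $\M'(n)$. Let $H_{-1}$ be the constant homotopy on $B$.

Given $H_{n-1}$, let $R\subset\M(n)$ be generated by $\M(n-1)$, the elements of degree at most $n$, and their differentials. In a normal form of $\M(n)(c)$ over $\M(n-1)(c)$, the space $W$ is concentrated in degree $n$. By \eqref{eq:truncation}, $\M(n-1)\to R$ is a cofibration and $\M(n)(c)=R(c)\otimes\DD(U^{>n})$. Hence $R\to\M(n)$ is a trivial cofibration.

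Since $\ev_0$ is a trivial fibration, $H_{n-1}$ extends to $F:R\to P\M'$ with $\ev_0F=f|_R$. By Lemma~\ref{lem:stages}(i), $\ev_1F$ sends the generators of $R$ into $\M'(n)$. That diagram is fibrant, so $\ev_1F$ extends to $g_n:\M(n)\to\M'(n)$. Lemma~\ref{lem:path} now provides the lift in
\[
\begin{tikzcd}[column sep=large,row sep=large]
 R\arrow[r,"F"]\arrow[d,hook,"\simeq"']&P\M'\arrow[d,"{(\ev_0,\ev_1)}"]\\
 \M(n)\arrow[r,"{(f,g_n)}"']\arrow[ur,dashed,"H_n"]&\M'\times_{\kk}\M'.
\end{tikzcd}
\]
The union of the $H_n$ is the required homotopy.
\end{proof}

\begin{theorem}[Geometric rigidity]\label{thm:geo-rigidity}
A quasi-isomorphism under $B$ between geometrically minimal diagrams over $B$ is homotopic under $B$ to an isomorphism of filtered diagrams. Any two geometrically minimal models of $A$ over $B$ are isomorphic, compatibly with their identifications with $A$ in the homotopy category.
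\end{theorem}
\begin{proof}
Replace the quasi-isomorphism by the map $g$ of Lemma~\ref{lem:straighten}. By Lemmas~\ref{lem:normal}(ii) and~\ref{lem:stages}(iii), each restriction $\M(n)\to\M'(n)$ is a quasi-isomorphism. Assume inductively that $g$ identifies $\M(n-1)$ with $\M'(n-1)$. Theorem~\ref{thm:alg-rigidity}, applied over this common base, shows that $g$ identifies $\M(n)$ with $\M'(n)$. The last assertion follows because geometric models are cofibrant and fibrant under $B$.
\end{proof}

Now take $k=\Q$ and $B=\kk$. Say that a Sullivan diagram $\M$ has \emph{finite homotopy type} if every $H^n\Qind\M(c)$ is finite-dimensional.

\begin{corollary}[Classification]\label{cor:classification}
Let $\C$ be a small category. The following categories are equivalent:
\begin{enumerate}
\item the full subcategory of $\Ho\Fun(\C^{\op},\sSet_*)$ on diagrams of connected nilpotent rational spaces of finite rational type;
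\item the opposite of the category of algebraically minimal diagrams of finite homotopy type and homotopy classes of maps;
\item the corresponding category for geometrically minimal diagrams.
\end{enumerate}
In either class, two minimal diagrams represent the same homotopy type exactly when they are isomorphic as DGCA diagrams. Every homotopy automorphism is represented by an automorphism of the model.
\end{corollary}
\begin{proof}
The pointed Sullivan--de Rham theorem \cite[Theorem~9.4]{BG76} says that the derived adjunction of polynomial forms and realization is an anti-equivalence between the spaces in (i) and the augmented DGCAs with $H^0=\Q$ whose minimal models have finitely many generators in each degree. This passes to diagrams by the argument of \cite{Sciarappa17}, \cite{MFS26} and \cite[Lemma~3.3]{Golub26}. Namely, the objectwise adjunction is Quillen for the projective structure on space diagrams and the opposite of the injective structure on algebra diagrams, and its derived unit and counit evaluate to the ordinary ones. By Lemma~\ref{lem:normal}(i), the resulting condition on a Sullivan diagram is finite homotopy type. The existence and rigidity theorems give the assertions.
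\end{proof}

For the orbit category of a discrete group $G$, Elmendorf's theorem \cite{Elmendorf83} identifies (i) with the homotopy category of pointed $G$-spaces all of whose fixed-point spaces are connected, nilpotent, rational and of finite rational type.

\section{The tensor condition and the two minimality conditions}\label{sec:comparison}
In this section $B=\kk$. A diagram is \emph{simply connected} if $H^0=\kk$ and $H^1=0$. Note that the $\otimes$-condition holds exactly when the exterior square $\Lambda^2I$ is injective for every injective system $I$. Indeed, $\Lambda^2I$ is a summand of $I\otimes I$, and $I\otimes J$ is a summand of $\Lambda^2(I\oplus J)$. We write $F[-n]$ for a system $F$ placed in degree $n$.

\subsection{Natural generators}
A Sullivan diagram $N$ has \emph{natural generators} if $N\cong\Sym V$ as a diagram of graded algebras, for some graded system $V$. Then $V\cong\Qind N$, and $N_+\to\Qind N$ splits in each degree.

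\begin{theorem}\label{thm:generators}
For a small category $\C$, the following are equivalent:
\begin{enumerate}
\item $\C$ satisfies the $\otimes$-condition;
\item every degreewise injective Sullivan diagram has natural generators;
\item every simply connected diagram has a degreewise injective Sullivan model with natural generators.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i), and let $N$ be as in (ii). Suppose that injective complements $V^j$ of $D^jN$ in $N^j$ have been chosen for $j<n$. Then $D^nN\cong(\Sym V^{<n})^n$ by Lemma~\ref{lem:graded}. This is a finite sum of summands of tensor products of the $V^j$, so it is injective. It therefore has a complement $V^n$ in $N^n$, which is injective as well. This proves (ii). Theorem~\ref{thm:alg-existence} gives (ii)$\Rightarrow$(iii).

Assume (iii), and let $I$ be injective. Choose a model $N=\Sym V$ of $A=(\Sym I[-3],0)$ as in (iii). Since $A$ is cofibrant and $N$ is fibrant, there is a quasi-isomorphism $A\to N$. By Lemma~\ref{lem:normal}(ii) it induces a monomorphism $I\to V^3$, which splits. So $\Lambda^2I$ is a summand of $\Lambda^2V^3$, and hence of the injective system $N^6$.
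\end{proof}

\begin{remark}\label{rem:recover}
Under the hypotheses of \cite{Golub26}, the models constructed there are minimal in our sense. An elementary extension is a degreewise injective Sullivan diagram over the preceding stage. Its relative indecomposables form a minimal injective resolution, so their cocycles are essential. Golub's algebraic models are retracts of his geometric ones, so they are Sullivan diagrams by Lemma~\ref{lem:normal}. The cocycles of their indecomposables contain the socle, and are thus essential too. By Theorems~\ref{thm:alg-rigidity} and~\ref{thm:geo-rigidity}, his models are isomorphic to ours.
\end{remark}

\subsection{When the two models coincide}
For finite EI-categories satisfying the $\otimes$-condition and simply connected diagrams of finite type, the next result is contained in \cite[Corollary~6.4 and Theorem~7.5]{Golub26}. The implication (i)$\Rightarrow$(ii) uses the same degree argument. The main new point is that coincidence of the models forces the $\otimes$-condition.

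\begin{theorem}\label{thm:comparison}
For a small category $\C$, the following are equivalent:
\begin{enumerate}
\item $\C$ satisfies the $\otimes$-condition and $\cdim_k(\C)\leq1$;
\item every geometrically minimal diagram is algebraically minimal;
\item every simply connected geometrically minimal diagram is algebraically minimal.
\end{enumerate}
If $\C$ has finitely many morphisms, it suffices in \textup{(iii)} to consider diagrams that are finite-dimensional in each degree.
\end{theorem}
\begin{proof}
Assume (i), and let $\M$ be geometrically minimal. By Theorem~\ref{thm:generators}, each $\Qind\M(n)$ is degreewise a summand of $\M(n)_+$, and so consists of injectives. It follows that
\[
 L_n=\Qind_{\M(n-1)}\M(n)=\Qind\M(n)/\Qind\M(n-1)
\]
consists of injectives and that $\M(n)_+\to L_n$ splits in each degree. By (E1), the cocycles of $L_n$ are essential. By Lemma~\ref{lem:stages}(i), $L_n$ vanishes below degree $n$. It is therefore the minimal injective resolution of $V_n$, and it lies in degrees $n$ and $n+1$. Hence $\Qind\M(n-1)$ vanishes above degree $n$, and any graded section $L_n\to\Qind\M(n)$ is a cochain map. So $\Qind\M\cong\bigoplus_nL_n$ has essential cocycles, which proves (ii). Clearly (ii) implies (iii).

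Suppose now that (i) fails. In each of the two cases below, we choose a Sullivan diagram $A$ with $A^1=A^2=0$ and $A^3=\Inj(Z^3A)$, and we take $g:A\to\M$ from Theorem~\ref{thm:geo-existence}. Lemma~\ref{lem:stages} gives $\M(2)=\kk$ and $\M^1=\M^2=0$, so there are no decomposables below degree six. The stage $\M(3)$ is algebraically minimal over $\kk$, and $\M^3=\M(3)^3=\Inj(H^3\M)$. By (E2), $g$ is bijective in degree three. We shall find $j$ such that $K^j\M$ is an injective proper subsystem of $\M^j$. It cannot then be essential, so (iii) fails.

\smallskip\noindent\emph{Case 1: $\cdim_k(\C)>1$.} Choose $V$ such that $T=\Inj(V)/V$ is not injective. Let $A$ be the free algebra on the complex $\Inj(V)\to\Inj(T)$, placed in degrees three and four. Then $A\tr3$ is free on $\Inj(V)\to T$, so $H^4\M(3)=0$ and
\[
 Z^4\M(3)=d\M^3\cong T.
\]
Since $\M(3)^4$ is injective and $T$ is not, $d$ is nonzero on $\M(3)^4\subset\M^4$. On the other hand, $g$ is bijective on $H^4$ and on the coboundaries of degree four. Hence $K^4\M=Z^4\M\cong Z^4A=\Inj(T)$. We take $j=4$.

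\smallskip\noindent\emph{Case 2: the $\otimes$-condition fails.} Choose an injective $I$ such that $T=\Lambda^2I$ is not injective. Let
\[
 A=\Sym(I[-3]\oplus T[-5]),\qquad dI=0,\qquad d=\id:T\to\Lambda^2I=A^6.
\]
Then $A\tr3=\Sym I[-3]$. The differential of $\Qind\M(3)$ vanishes in degree three, and this complex has no higher cohomology. Applying \eqref{eq:two-sequences} and \eqref{eq:envelope} in degrees four and five gives $\M(3)^4=\M(3)^5=0$. Hence $Z^6\M(3)=H^6\M(3)\cong T$, and as before $d$ is nonzero on $\M(3)^6\subset\M^6$.

Since $V_4=H^4\Qind A=0$, Lemma~\ref{lem:stages} gives $\M^4=\M(3)^4=0$, and therefore $D^7\M=0$. Moreover $H^5A=H^6A=0$. It follows that $K^6\M=Z^6\M\cong\M^5$, which is injective. We take $j=6$.

\smallskip
Finally, suppose that $\C$ has finitely many morphisms. Over a finite-dimensional algebra, global dimension is detected on finite-dimensional modules, and the injective modules are the direct sums of finite-dimensional injectives. So $V$ and $I$ can be chosen finite-dimensional. Corollary~\ref{cor:smallest}(ii), applied to each stage, then gives the last assertion.
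\end{proof}

\section{Examples and limits of the theory}\label{sec:examples}
In the first three examples $k=\Q$. A subscript on a generator records its degree, and generators whose differential is not given are closed.

\subsection{A poset with five elements}
Consider the poset $o<a,b<c,e$ of \cite[Example~2.9]{Golub26}, in which $a,b$ are incomparable and so are $c,e$. Put $S^3\times S^3$ at $o,a,b$, with identity maps, and project to the two factors at $c$ and $e$. The algebraically minimal model has the values
\[
 \M(c)=\Sym(x_3),\qquad\M(e)=\Sym(y_3),\qquad\M(a)=\M(b)=\Sym(x_3,y_3),
\]
\[
 \M(o)=\Sym(x_3,y_3,u_6,v_7),\qquad du=v.
\]
The generator $u$ goes to $xy$ at $a$ and to $0$ at $b$. All other generators go to their namesakes where these exist, and to zero otherwise.

The subdiagram generated by $x$ and $y$ models the spaces, and its inclusion in $\M$ is a quasi-isomorphism. Write $I_p$ for the injective system with value $\Q$ on $\{q\leq p\}$ and zero elsewhere. Then $\M^3=I_c\oplus I_e$ and $\M^6=I_a\oplus I_b$, while the higher components are sums of copies of $I_o$. The socle at $o$ is $\M^{\geq7}(o)$, so \eqref{eq:socle} holds. The generator $u$ has no homotopical role: it completes the noninjective system spanned by $xy$ to its envelope.

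\subsection{A hereditary category with different minimal models}\label{ex:reflection}
Let $\C$ have two objects $c,a$ and two nonidentity morphisms: an involution $\sigma$ of $a$, and $f:c\to a$ with $\sigma f=f$. A system $F$ consists of a linear map $F(c)\to F(a)^\sigma$ and an unrelated space of anti-invariants. Hence $\cdim_{\Q}(\C)=1$, and $F$ is injective exactly when this map is surjective. The socle is the kernel of $F(f)$ at $c$ and everything at $a$. The sign representation supported at $a$ is injective, but its tensor square is not.

Consider the diagram $S^2\to *$, with $\sigma$ acting by a pointed reflection. By averaging, it is modelled by $\Q\to S$, where
\[
 S=\Sym(x_2,y_3),\qquad dy=x^2,\qquad\sigma x=-x,\qquad\sigma y=y.
\]
The two minimal models are
\[
\begin{tikzcd}[column sep=huge]
 \begin{gathered}\M_{\mathrm{alg}}:\ \Sym(y_3,u_4)\\dy=u\end{gathered}
 \arrow[r,"u\mapsto x^2"]&S,\\
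 \begin{gathered}\M_{\mathrm{geom}}:\ \Sym(y_3,u_4,w_4,v_5)\\dy=u-w,\quad du=dw=v\end{gathered}
 \arrow[r,"u\mapsto x^2","{v,w\mapsto0}"']&S,
\end{tikzcd}
\]
where both arrows preserve $y$. The algebras on the left are contractible and surject onto $S^\sigma=\Sym(x^2,y)$, so both diagrams are degreewise injective models. The first arrow has zero kernel, which gives \eqref{eq:socle}.

In the second diagram, the stage $\M(2)$ is $\Sym(u,v)\to\Sym(x)$. It is degreewise injective, and its socle at $c$ is the ideal $(v)$, which consists of cocycles. The next stage adjoins $y$ and $w$, whose relative indecomposables form the minimal injective resolution of $(0\to\Q)$. So the diagram is geometrically minimal. It is not algebraically minimal, because $w$ lies in the socle and $dw=v$.

Over this category every simply connected H-diagram of finite rational type splits, by \cite[Theorem~7.3]{Golub26}. Thus the equivalence between universal splitting and coincidence of the two models in \cite[Theorem~7.5]{Golub26} does need the $\otimes$-condition.

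\subsection{An infinite group}
Let $\C$ be the infinite cyclic group with generator $\tau$, acting trivially on $S^3$. Systems are $\Q[\tau^{\pm1}]$-modules, and the injective ones are the divisible ones. Let $I=\Q[s]$, with $(\tau p)(s)=p(s+1)$. The operator $\tau-1$ is surjective and locally nilpotent, with kernel the constants, so $I=\Inj(\Q)$. Each positive tensor power of $I$ is an increasing union of iterated extensions of $I$, and is therefore divisible. Hence the free algebra on the complex
\[
 I[-3]\xrightarrow{\ d/ds\ }I[-4]
\]
is a model that is minimal in both senses. It is infinite-dimensional in degree three, so Corollary~\ref{cor:smallest}(ii) requires some hypothesis on $\C$.

\subsection{The remaining hypotheses}
Call a cofibrant and fibrant object \emph{rigid} if each of its self-quasi-isomorphisms is an isomorphism; compare the abstract notion of minimality in \cite{GNPR07}. Theorems~\ref{thm:alg-existence} and~\ref{thm:alg-rigidity} produce rigid models. No other definition of minimality can do so once one of their hypotheses on $A$ is dropped.

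\begin{proposition}\label{prop:sharp}
Let $\C=(c\rightrightarrows a)$. In each of the following cases, the constant diagram with value $E$ has no rigid model in the corresponding injective model structure:
\begin{enumerate}
\item $E=k$, among diagrams of unaugmented DGCAs;
\item $E=k[x]$ with $|x|=0$ and $d=0$, among augmented diagrams;
\item $E=k[x,dx]$ with $|x|=0$, among augmented diagrams under the constant diagram $B=\Sym(dx)$.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (i), put $x=1$. In all three cases, define
\[
 N(a)=E,\qquad N(c)=E\otimes k[u,du],\qquad|u|=0,
\]
with the two $E$-linear structure maps $u\mapsto0$ and $u\mapsto x$. In (ii) and (iii) the augmentations kill $x$ and $u$. The inclusion $E\to N$ is a quasi-isomorphism, and $N$ is objectwise cofibrant.

The map from $N(c)$ to the categorical product of two copies of $N(a)$ sends $u^i$ to $(0,x^i)$ and $(x-u)^i$ to $(x^i,0)$ for $i\geq1$. It commutes with $d$, so it is surjective. Hence $N$ is fibrant: a map to $N$ extends along an objectwise trivial cofibration first at $a$, and then at $c$.

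Let $e$ be an idempotent self-quasi-isomorphism of $N$. It acts as the identity on cohomology. It also fixes $x$ at both objects. In (ii) this is because $x\in H^0$, and in (iii) because $e(x)-x$ is a cocycle of degree zero in the augmentation ideal. Write $e(u)=p(u)$, a polynomial over the domain $E^0$. Naturality gives $p(0)=0$ and $p(x)=x$, so $p$ is not constant. Idempotence gives $p\circ p=p$, so $p$ has degree one. Therefore $p(u)=u$ and $e=\id$.

Suppose that $\M$ is a rigid model. As in Corollary~\ref{cor:smallest}(i), there are quasi-isomorphisms $i:\M\to N$ and $q:N\to\M$ with $qi=\id$. Then $iq$ is idempotent, hence the identity, and $N\cong\M$ is rigid. But the $E$-linear substitution
\[
 u\longmapsto u+u(x-u)
\]
defines a self-quasi-isomorphism of $N$ that is not surjective.
\end{proof}

\end{document}
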